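\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{spt}

\begin{document}
\title[Lipschitz numbers and Baire category]{A Baire category proof of the Lipschitz number characterization of BV and Newtonian functions}
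\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti and Li characterized BV and Newtonian functions by capacity-relaxed Lipschitz numbers, in complete doubling metric measure spaces with a $1$-Poincar\'e inequality. We give a short proof of their theorems, with the same constants. The hard implication follows from Baire's theorem and a discrete convolution at a single scale. The argument also works with measure in place of capacity, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

A function $u$ on $\R^n$ is Lipschitz as soon as its pointwise Lipschitz number
\[
\Lip_u(x)\coloneqq\limsup_{r\to0}\sup_{y\in B(x,r)}\frac{|u(y)-u(x)|}{r}
\]
is bounded. Weaker pointwise conditions of this kind give Sobolev regularity, see Balogh--Cs\"ornyei \cite{BC} and Z\"urcher \cite{Zu}. They are not necessary, because a Sobolev function can be unbounded in every ball. Lahti \cite{L-Gen} obtained necessary and sufficient conditions in $\R^n$ by relaxing the Lipschitz number, and Lahti and Li \cite{LL} recently did so in metric spaces.

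Let $(X,d,\mu)$ be complete and doubling, with a $1$-Poincar\'e inequality, and let $\Om\subset X$ be open. For a set $A$ and a ball $B$, write
\[
\Theta(A,B)\coloneqq\frac{\rcapa_1(A\cap B,2B)}{\rcapa_1(B,2B)}.
\]
Given $w\colon\Om\to[-\infty,\infty]$, a positive Radon measure $\nu$ on $\Om$, $0\le\delta<1$ and $M\ge1$, the generalized Lipschitz number of \cite{LL} is
\begin{equation}\label{eq:Lip}
\Lip_{w,\nu}^{\delta,M}(x)\coloneqq\inf\,\limsup_{r\to0}\frac{\osc_{U_r}w}{2r}\,\frac{\mu(B(x,Mr))}{\nu(B(x,Mr))}.
\end{equation}
The infimum runs over all families $U_r\subset B(x,r)$ with $\limsup_{r\to0}\Theta(X\setminus U_r,B(x,r))\le\delta$. Here $0/0=0$ and $t/0=\infty$ for $t>0$, and $\osc_Uw=\infty$ if $w$ is infinite somewhere in $U$. When $d\nu=a\,d\mu$, the number is denoted by $\Lip_{w,a}^{\delta,M}$.

The results of \cite{LL} are stated with the constants
\[
\widetilde c_*\coloneqq\min\left\{\frac{c_*}{600C_S^4C_d^9},\frac1{1600C_{\mathcal M}C_1C_S^2C_d^6}\right\},
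\qquad C_*\coloneqq(800C_1C_S^2C_d^6\widetilde c_*)^{-1},
\]
where
\[
C_{\mathcal M}\coloneqq\max\left\{\frac{64(C_d^5+2)C_d^{2\log_2\lambda+13}C_P^2}{\lambda\gamma\alpha},\,2C_SC_d^4\right\}.
\]
Section \ref{sec:prelis} recalls $C_d,C_P,\lambda,C_S,\gamma$, the precise representative $u^*$, and the class of measures $\mathcal M(\Om,\cdot)$. About the remaining structural constants we need only that $c_*>0$, $C_1\ge1$ and $0<\alpha\le C_d$. Our aim is a simple proof of the following two results \cite[Theorems 1.1 and 1.2]{LL}.

\begin{theorem}\label{thm:BV}
For $u\in L^1(\Om)$, the following are equivalent:
\begin{enumerate}
\item $u\in\BV(\Om)$;
\item for some finite $\nu\in\mathcal M(\Om,C_*)$ and some $M\ge1$, we have $\Lip_{u^*,\nu}^{\widetilde c_*,M}\le1$ everywhere in $\Om$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:Sob}
For $1\le p\le\infty$ and $u\in L^p(\Om)$, the following are equivalent:
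\begin{enumerate}
\item $u$ agrees a.e.\ with a function in $N^{1,p}(\Om)$;
\item for some nonnegative $a\in L^p(\Om)$ and some $M\ge1$, we have $\Lip_{u^*,a}^{\widetilde c_*,M}\le1$ everywhere in $\Om$.
\end{enumerate}
\end{theorem}

The main difficulty is $(2)\Rightarrow(1)$. The hypothesis says nothing about a part of each ball, and it holds only below a radius that depends on the center in an uncontrolled way. In \cite{LL} the discarded parts are covered again and again by Whitney balls, and the class $\mathcal M$ makes the resulting series converge. The set that is never covered is handled by the $1$-fine topology and a removability theorem for Newtonian functions. Approximations of $u$ are then built from path integrals.

We replace all of this by the following criterion, in which capacity does not appear. Call a ball $B=B(x,r)$ with $MB\Subset\Om$ \emph{$(\nu,\theta,M)$-good} for $u$ if there is $c\in\R$ such that
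\begin{equation}\label{eq:good}
\mu\left(\left\{y\in B\colon |u(y)-c|>r\,\frac{\nu(MB)}{\mu(B)}\right\}\right)\le\theta\mu(B).
\end{equation}
Put $\Lambda\coloneqq C_d^{\log_2\lambda}$ and $\theta_0\coloneqq(3C_d^5\Lambda)^{-1}$.

\begin{theorem}\label{thm:criterion}
Let $u\in L^1_{\loc}(\Om)$, let $M\ge1$, and let $\nu$ be any positive Radon measure on $\Om$. Suppose that for every $x\in\Om$ there is $r_x>0$ such that $B(x,r)$ is $(\nu,\theta_0,M)$-good for $u$ whenever $0<r<r_x$. Then $\|Du\|\le C_0\nu$ in $\Om$, with $C_0=C_0(C_d,C_P,\lambda,M)$.
\end{theorem}

Here is the idea. If $r_x$ is bounded below, a discrete convolution gives the result. In general, let $G$ be the largest open set in which the conclusion holds. If $G\ne\Om$, then by Baire's theorem $r_x$ is bounded below on a dense subset of some relatively open piece of $\Om\setminus G$. Near this piece \emph{all} small balls are good: those close to $\Om\setminus G$ by the hypothesis, and the others by the Poincar\'e inequality in $G$. Hence $G$ was not the largest such set.

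Theorem \ref{thm:criterion} answers the question at the end of \cite[Section 3]{LL}, whether measure can replace capacity in \eqref{eq:Lip}; see Remark \ref{rem:measure}. Apart from \cite{L-Gen,LL}, the closest earlier work concerns Federer's criterion for finite perimeter. It was proved in metric spaces by Lahti \cite{L-Fed,L-New}, and more briefly by Eriksson-Bique \cite{EB} through content bounds for limsup sets. We do not use that criterion, but recover it as a corollary.

Several ingredients are borrowed. Applying Baire's theorem to the complement of a maximal open set is a classical device, familiar from the Looman--Menchoff theorem \cite{Saks}. Condition \eqref{eq:good} measures oscillation in the manner of John and Str\"omberg \cite{Str}. Discrete convolutions are the usual route from Poincar\'e-type inequalities to regularity \cite{KM,Mir}, and a version with medians appears in \cite{HKT}. For $(1)\Rightarrow(2)$ we localize the boxing argument of \cite{KKST}, which makes the Maz'ya inequality and the pointwise theory of BV functions used in \cite{LL} unnecessary. To show that $\|Du\|\in\mathcal M(\Om,C_*)$ we start, as \cite{LL} does, from the coarea formula and Ambrosio's density theorem, which defines the constant $\gamma$. We then conclude by lower semicontinuity, in the spirit of the proof in \cite{A} that perimeter is absolutely continuous with respect to the codimension one Hausdorff measure.

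Section \ref{sec:prelis} lists the standard facts that we use. Section \ref{sec:main} proves Theorems \ref{thm:BV}--\ref{thm:criterion}. Section \ref{sec:fine}, which is not needed for them, gives a short proof of the fine differentiability theorem \cite[Theorem 1.3]{LL}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Metric measure space, doubling measure, and Poincar\'e inequality}

The space $X$ is complete and has at least two points, and $\mu$ is a Borel regular outer measure. Balls are open, $\tau B(x,r)\coloneqq B(x,\tau r)$, and $u_B\coloneqq\fint_Bu\,d\mu$. A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(y)-u(z)|\le\int_\zeta g\,ds$ for every rectifiable curve $\zeta$ with endpoints $y,z$. It is a $p$-weak upper gradient if this holds outside a curve family of zero $p$-modulus. The space $N^{1,p}(\Om)$ consists of the functions in $L^p(\Om)$ that have an upper gradient in $L^p(\Om)$. For $p<\infty$ it is equivalent to ask for a $p$-weak one. If $u$ is locally Lipschitz, then $\Lip_u$ is an upper gradient of $u$. See \cite{BB,HKST} for this background.

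We assume that for every ball $B$ of radius $r$,
\[
0<\mu(2B)\le C_d\mu(B)<\infty
\qquad\text{and}\qquad
\fint_B|u-u_B|\,d\mu\le C_Pr\fint_{\lambda B}g\,d\mu,
\]
whenever $g$ is an upper gradient of $u\in L^1_{\loc}(X)$. Here $\lambda\ge1$. Then $X$ is proper and connected, and $\mu(\tau B)\le C_d\tau^{\log_2C_d}\mu(B)$ for $\tau\ge1$. In particular,
\begin{equation}\label{eq:doubling}
\mu(2\lambda B)\le C_d^2\Lambda\mu(B),\qquad\mu(3\lambda B)\le C_d^3\Lambda\mu(B).
\end{equation}
Since $\mu(B(z,s))\le C_d\mu(B(y,s))$ when $d(y,z)<s$, Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
\int_A\frac{\sigma(B(y,s))}{\mu(B(y,s))}\,d\mu(y)\le C_d\,\sigma(\{z\colon\dist(z,A)<s\})
\end{equation}
for every Radon measure $\sigma$ and Borel set $A$. In Section \ref{sec:main}, $C$ denotes constants that depend only on $C_d,C_P,\lambda$ and, where it is present, $M$.

\subsection{Functions of bounded variation}

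For $u\in L^1_{\loc}(\Om)$, set $u^*(x)\coloneqq\limsup_{r\to0}u_{B(x,r)}$, so that $u^*=u$ a.e. For open $W\subset\Om$, the total variation $\|Du\|(W)$ is the infimum of $\liminf_i\int_Wg_i\,d\mu$ over locally Lipschitz $u_i\to u$ in $L^1_{\loc}(W)$ with upper gradients $g_i$. It extends to a Borel measure \cite[Theorem 3.4]{Mir}. A function $u\in L^1(\Om)$ is in $\BV(\Om)$ if $\|Du\|(\Om)<\infty$. We write $P(E,\cdot)\coloneqq\|D\chi_E\|$.

By the definition, $\|Du\|(W)$ is lower semicontinuous under $L^1_{\loc}(W)$ convergence, and
\[
\|D|u-c|\,\|\le\|Du\|,\qquad\|D\max\{u,v\}\|\le\|Du\|+\|Dv\|.
\]
Hence $\|D\sup_i\eta_i\|(X)\le\sum_i\|D\eta_i\|(X)$ for countably many functions $0\le\eta_i\le1$. If $u$ has an upper gradient $g\in L^1_{\loc}(\Om)$, then $d\|Du\|\le g\,d\mu$, by the density of locally Lipschitz functions \cite[Theorem 5.47]{BB}. For $u\in\BV(\Om)$ and Borel $A\subset\Om$, we have the coarea formula \cite{Mir}
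\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt.
\end{equation}

If $B$ has radius $r$ and $\lambda B\Subset\Om$, the Poincar\'e inequality gives
\begin{gather}
\int_B|u-u_B|\,d\mu\le C_Pr\|Du\|(\lambda B),\label{eq:PI}\\
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le2C_PrP(E,\lambda B).\label{eq:iso}
\end{gather}
By \eqref{eq:PI} and Chebyshev's inequality, for every $\theta>0$ and every Radon measure $\sigma$,
\begin{equation}\label{eq:Cheb}
\|Du\|(\lambda B)\le\sigma(\lambda B)\quad\Longrightarrow\quad B\text{ is }(C_P\theta^{-1}\sigma,\theta,\lambda)\text{-good for }u.
\end{equation}

Let $\Sigma_\gamma E$ be the set of points at which both $E$ and $X\setminus E$ have lower density at least $\gamma$. By Ambrosio \cite[Theorems 5.3 and 5.4]{A}, there is $\gamma=\gamma(C_d,C_P,\lambda)\in(0,1/2]$ such that for open $W$,
\begin{equation}\label{eq:Ambrosio}
P(E,W)<\infty\quad\Longrightarrow\quad P(E,W\setminus\Sigma_\gamma E)=0.
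\end{equation}

\subsection{Capacities}

For $A\subset W$ with $W$ open, $\rcapa_1(A,W)$ is the infimum of $\int_Xg\,d\mu$ over the upper gradients $g$ of functions $\eta\in N^{1,1}(X)$ with $\chi_A\le\eta\le\chi_W$. It is countably subadditive in $A$ and decreasing in $W$. Let $B$ be a ball of radius $r<\frac18\diam X$ and let $A\subset B$. In computing $\rcapa_1(A,2B)$ one may require that $\eta=1$ in a neighborhood of $A$ \cite[Theorem 6.19]{BB}. Moreover,
\begin{equation}\label{eq:cap}
\frac{\mu(A)}{2C_Sr}\le\rcapa_1(A,2B)\le\frac{C_d\mu(B)}r,
\qquad\text{and so}\qquad
\frac{\mu(A)}{\mu(B)}\le2C_SC_d\,\Theta(A,B).
\end{equation}
The upper bound comes from a Lipschitz cutoff. The lower bound is the Sobolev inequality $\int\eta\,d\mu\le C_S\,2r\int g\,d\mu$ for $\eta$ vanishing outside $2B$, where $C_S\ge1$ \cite[Theorem 5.51]{BB}.

\begin{definition}[\cite{LL}]
A positive Radon measure $\nu$ on $\Om$ belongs to $\mathcal M(\Om,K)$ if for each open $W\subset\Om$ and $\delta>0$ there is $R>0$ with the following property. Whenever $0<r\le R$ and a Borel set $A$ satisfies $\Theta(A,B(x,r))<\delta$ for all $x\in W$, we have $\nu(A\cap W)\le K\delta\nu(W)$.
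\end{definition}

This class grows with $K$ and is invariant under multiplication by positive constants. The next lemma serves only to match our constants with those in Theorems \ref{thm:BV} and \ref{thm:Sob}. Put $K_0\coloneqq2C_PC_d^3\Lambda/\gamma$.

\begin{lemma}\label{lem:constants}
We have $2K_0\le C_*$ and $2C_SC_d\widetilde c_*<\theta_0$.
\end{lemma}

\begin{proof}
Fix a ball $B=B(x,r)\ne X$. By connectedness, $f\coloneqq d(x,\cdot)$ takes every value in $[0,r]$. Thus $B$ contains $n$ disjoint balls of radius $r/(2n)$, and so $n\le C_d(4n)^{\log_2C_d}$ for every $n$. Hence $C_d\ge2$ and $\Lambda\ge\lambda$. Next take $y$ with $f(y)=3r/4$. We have $f<r/4$ in $B(x,r/4)$ and $f>r/2$ in $B(y,r/4)$, and both balls have measure at least $C_d^{-3}\mu(B)$. The Poincar\'e inequality for $f$ therefore gives $4C_d^3C_P\ge1$. Since $\alpha\le C_d$ and $\gamma\le1/2$, we get
\[
C_{\mathcal M}\ge64C_d^{17}\Lambda C_P^2/\gamma\ge16C_d^{14}\Lambda C_P/\gamma\ge8C_d^{11}\Lambda.
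\]
Thus $C_*\ge2C_{\mathcal M}\ge2K_0$ and $2C_SC_d\widetilde c_*\le1/C_{\mathcal M}<\theta_0$.
\end{proof}

\section{Proof of Theorems \ref{thm:BV} and \ref{thm:Sob}}\label{sec:main}

\subsection{``Only if'' direction}

The sets $U_r$ will come from the following weak-type estimate.

\begin{lemma}\label{lem:weak}
Let $u\in\BV_{\loc}(\Om)$, let $t>0$, and let $B=B(x,r)$ satisfy $2\lambda B\Subset\Om$ and $r<\frac18\diam X$. Put $m\coloneqq\|Du\|(2\lambda B)$. Then the set
\[
A\coloneqq\{y\in B\colon|u^*(y)-u_{2B}|>t\}
\]
is covered by balls $B(y_i,\rho_i)$ with $y_i\in A$, $\rho_i\le r/2$ and $\sum_i\mu(B(y_i,\rho_i))/\rho_i\le Cm/t$. In particular, $\rcapa_1(A,2B)\le Cm/t$.
\end{lemma}

\begin{proof}
Let $v\coloneqq|u-u_{2B}|$. By \eqref{eq:coarea} there is $\tau\in(t/4,t/2)$ such that $E\coloneqq\{v>\tau\}$ has $P(E,2B)\le4m/t$. By \eqref{eq:PI}, $\mu(E\cap2B)\le8C_Prm/t$. Thus the measure
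\[
\sigma\coloneqq t^{-1}\|Dv\|+P(E,\cdot)+r^{-1}\mu(E\cap\cdot)
\]
satisfies $\sigma(2B)\le Cm/t$. We claim that for each $y\in A$ there is $s\le r/(10\lambda)$ with
\begin{equation}\label{eq:stop}
\mu(B(y,s))/s\le C\sigma(B(y,\lambda s)).
\end{equation}

By the definition of $u^*$, there is $s\le r/(10\lambda)$ with $v_{B(y,s)}>t$. If $E$ fills at most half of $B(y,s)$, then $|v-v_{B(y,s)}|>t/2$ on at least half of this ball, and \eqref{eq:PI} gives \eqref{eq:stop}. Otherwise, keep doubling $s$ as long as $E$ fills more than half of $B(y,s)$ and $s\le r/(20\lambda)$. When this stops, there are two cases. If $E$ fills a fraction between $1/(2C_d)$ and $1/2$, then \eqref{eq:iso} gives \eqref{eq:stop}. If $E$ fills more than half and $s>r/(20\lambda)$, then the last term of $\sigma$ gives \eqref{eq:stop}.

By the $5$-covering theorem, we can select disjoint balls $B(y_i,\lambda s_i)\subset2B$ satisfying \eqref{eq:stop} such that the balls $B(y_i,\rho_i)$, $\rho_i\coloneqq5\lambda s_i$, cover $A$. Summing \eqref{eq:stop} proves the first assertion. Since $B(y_i,2\rho_i)\subset2B$, the second follows from \eqref{eq:cap} and subadditivity.
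\end{proof}

\begin{lemma}\label{lem:M}
If $u\in\BV(\Om)$, then $\|Du\|\in\mathcal M(\Om,2K_0)$.
\end{lemma}

\begin{proof}
Fix an open $W\subset\Om$ and $\delta>0$. Let $r_j\to0$, and let $A_j$ be Borel sets with $\Theta(A_j,B(x,r_j))<\delta$ for all $x\in W$. It suffices to show that for all such sequences,
\begin{equation}\label{eq:M}
\limsup_{j\to\infty}\|Du\|(A_j\cap W)\le K_0\delta\|Du\|(W).
\end{equation}
By \eqref{eq:coarea} and the reverse Fatou lemma, with majorant $P(\{u>t\},W)$, we need only prove \eqref{eq:M} for $u=\chi_E$ with $P(E,W)<\infty$.

Let $S_j$ be the Borel set of points $x$ such that $B(x,2r_j)\subset W$ and both $E$ and $X\setminus E$ fill at least the fraction $\gamma/2$ of $B(x,r_j/(2\lambda))$. Each point of $W\cap\Sigma_\gamma E$ lies in $S_j$ for all large $j$, so $P(E,W\setminus S_j)\to0$ by \eqref{eq:Ambrosio}.

For a fixed large $j$, take a maximal $r_j$-separated set $\{x_i\}\subset S_j$. The balls $B_i\coloneqq B(x_i,r_j)$ cover $S_j$, and the balls $\frac12B_i\subset W$ are disjoint. By \eqref{eq:doubling} and \eqref{eq:iso},
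\begin{equation}\label{eq:sum}
\sum_i\frac{C_d\mu(B_i)}{r_j}\le K_0\sum_iP(E,\tfrac12B_i)\le K_0P(E,W).
\end{equation}
Since $\Theta(A_j,B_i)<\delta$, by \eqref{eq:cap} there are functions $0\le\eta_i\le\chi_{2B_i}$, equal to $1$ near $A_j\cap B_i$, with $\|D\eta_i\|(X)\le\delta C_d\mu(B_i)/r_j$. The function $v_j\coloneqq\max\{\chi_E,\sup_i\eta_i\}$ equals $1$ in an open set $O_j$ with $A_j\cap S_j\subset O_j\subset W$, and so $\|Dv_j\|(O_j)=0$. Now \eqref{eq:sum} gives
\[
\|v_j-\chi_E\|_{L^1(W)}\le K_0r_jP(E,W),\qquad
\|Dv_j\|(W)\le P(E,W\setminus O_j)+K_0\delta P(E,W).
\]
By lower semicontinuity, $P(E,W)\le\liminf_j\|Dv_j\|(W)$. Therefore
\[
\limsup_{j\to\infty}P(E,O_j)\le K_0\delta P(E,W).
\]
As $A_j\cap W\subset O_j\cup(W\setminus S_j)$, this proves \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorems \ref{thm:BV} and \ref{thm:Sob}]
In both cases $u\in\BV_{\loc}(\Om)$. Fix $x\in\Om$. For small $r$, let $B=B(x,r)$, $m=\|Du\|(2\lambda B)$, and
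\[
U_r\coloneqq\{y\in B\colon|u^*(y)-u_{2B}|\le\kappa rm/\mu(B)\},
\]
where $\kappa>0$. If $m=0$, then $U_r=B$ by \eqref{eq:PI}. Otherwise Lemma \ref{lem:weak} and \eqref{eq:cap} give $\Theta(X\setminus U_r,B)\le C/\kappa$. Choose $\kappa\coloneqq C/\widetilde c_*$. By \eqref{eq:doubling},
\[
\frac{\osc_{U_r}u^*}{2r}\,\mu(2\lambda B)\le\kappa C_d^2\Lambda\|Du\|(2\lambda B).
\]
Hence $\Lip_{u^*,\nu}^{\widetilde c_*,2\lambda}\le1$ everywhere in $\Om$, for every Radon measure $\nu\ge\kappa C_d^2\Lambda\|Du\|$. For Theorem \ref{thm:BV}, take $\nu=\kappa C_d^2\Lambda\|Du\|$, which lies in $\mathcal M(\Om,C_*)$ by Lemmas \ref{lem:M} and \ref{lem:constants}. For Theorem \ref{thm:Sob}, take $a=\kappa C_d^2\Lambda g$, where $g\in L^p(\Om)$ is an upper gradient of the Newtonian representative of $u$.
\end{proof}

\subsection{``If'' direction}

We first treat the case where all small balls are good. Put $\theta_1\coloneqq(3C_d^2)^{-1}$, so that $\theta_1=C_d^3\Lambda\theta_0$.

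\begin{lemma}\label{lem:uniform}
Let $u\in L^1_{\loc}(\Om)$, let $\sigma$ be a positive Radon measure on $\Om$, and let $V\subset\Om$ be open. Suppose that for some $r_0>0$ and $M\ge1$, every ball $B$ of radius less than $r_0$ with $MB\Subset V$ is $(\sigma,\theta_1,M)$-good for $u$. Then
\[
\|Du\|\le C_2\sigma\quad\text{in }V,\qquad C_2=C_2(C_d,M).
\]
Moreover, there are locally Lipschitz functions $u_r$ with $u_r\to u$ in $L^1_{\loc}(V)$ as $r\to0$, such that for each open $V'\Subset V$ and all small $r$,
\begin{equation}\label{eq:gradient}
\Lip_{u_r}(y)\le C\,\frac{\sigma(B(y,6Mr))}{\mu(B(y,6Mr))},\qquad y\in V'.
\end{equation}
\end{lemma}

\begin{proof}
For $r<r_0/4$, take a maximal $r$-separated set $\{x_i\}\subset X$ and let $B_i\coloneqq B(x_i,4r)$. By doubling, the balls $MB_i$ have bounded overlap, and there is a partition of unity by $C/r$-Lipschitz functions $\varphi_i\ge0$ with $\supp\varphi_i\subset B(x_i,2r)$. When $MB_i\Subset V$, put $t_i\coloneqq4r\sigma(MB_i)/\mu(B_i)$ and choose $c_i\in\R$ such that
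\[
N_i\coloneqq\{z\in B_i\colon|u(z)-c_i|>t_i\}\quad\text{satisfies}\quad\mu(N_i)\le\theta_1\mu(B_i).
\]
For the other indices put $c_i=0$. Define $u_r\coloneqq\sum_ic_i\varphi_i$. Fix $V'\Subset V$, and let $I$ be the set of indices for which $B_i$ meets $V'$. For small $r$, the balls $MB_i$, $i\in I$, lie in a fixed compact set $H\subset V$.

Let $y\in V'$ and $x_i,x_j\in B(y,2r)$. Both $B_i$ and $B_j$ contain $B(y,2r)$ and are contained in $B(y,6r)$. Thus each of $N_i,N_j$ fills at most a third of $B(y,2r)$. Evaluating $u$ at a point of this ball outside both sets, we get
\[
|c_i-c_j|\le t_i+t_j\le Cr\,\frac{\sigma(B(y,6Mr))}{\mu(B(y,6Mr))}.
\]
Near $y$ we have $u_r=c_j+\sum_i(c_i-c_j)\varphi_i$, where the sum is over the boundedly many $i$ with $x_i\in B(y,2r)$. This proves \eqref{eq:gradient}.

Averaging over $B_i\setminus N_i$ gives $|c_i-u_{B_i}|\le t_i+2\fint_{B_i}|u-u_{B_i}|\,d\mu$ for $i\in I$. Hence
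\[
\int_{V'}|u-u_r|\,d\mu\le\sum_{i\in I}\int_{B_i}|u-c_i|\,d\mu
\le Cr\sigma(H)+3\sum_{i\in I}\int_{B_i}|u-u_{B_i}|\,d\mu.
\]
The last sum is a seminorm in $u$ bounded by $C\|u\|_{L^1(H)}$, and it tends to $0$ with $r$ when $u$ is continuous on $H$. By density it tends to $0$ for our $u$ as well. Thus $u_r\to u$ in $L^1(V')$.

Now \eqref{eq:gradient} and \eqref{eq:Fubini} give $\|Du\|(V')\le C_2\sigma(\overline{V'})$. Shrinking $V'$ to a compact set, we get $\|Du\|\le C_2\sigma$ on compact subsets of $V$, and hence on all Borel subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put
\[
M'\coloneqq3\lambda M,\qquad L\coloneqq\max\{2\lambda,C_P/\theta_1\},\qquad C_0\coloneqq L\,C_2(C_d,M').
\]
Let $G$ be the union of all open subsets of $\Om$ in which $\|Du\|\le C_0\nu$ as measures. Countably many of them cover $G$, so this inequality holds in $G$. In particular,
\[
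\sigma\coloneqq\nu+\|Du\|(\,\cdot\cap G)
\]
is a Radon measure on $\Om$.

Suppose that $F\coloneqq\Om\setminus G$ is nonempty. It is locally compact, and it is the union of the sets $F_k\coloneqq\{x\in F\colon r_x>1/k\}$. By Baire's theorem applied to their closures in $F$, there are $k$ and an open set $V\subset\Om$ such that
\[
\emptyset\ne F\cap V\subset\overline{F_k}.
\]
We claim that every ball $B=B(x,r)$ with $r<1/(2\lambda k)$ and $M'B\Subset V$ is $(L\sigma,\theta_1,M')$-good.

If $\lambda B\subset G$, this follows from \eqref{eq:Cheb}. Otherwise the open set $\lambda B$ meets $F\cap V$, and so it contains a point $z\in F_k$. The ball $B'\coloneqq B(z,2\lambda r)$ is $(\nu,\theta_0,M)$-good, because $2\lambda r<r_z$. We have $B\subset B'\subset3\lambda B$ and $MB'\subset M'B$. Hence, using \eqref{eq:doubling},
\[
2\lambda r\,\frac{\nu(MB')}{\mu(B')}\le r\,\frac{L\sigma(M'B)}{\mu(B)}
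\qquad\text{and}\qquad
\theta_0\mu(B')\le\theta_1\mu(B).
\]
So the number $c$ in \eqref{eq:good} that works for $B'$ also works for $B$. This proves the claim.

Lemma \ref{lem:uniform} now gives $\|Du\|\le C_0\sigma$ in $V$. But $\sigma$ and $\nu$ agree on subsets of $F$, so $\|Du\|\le C_0\nu$ on subsets of $V\cap F$. The same inequality is already known on subsets of $V\cap G$. Thus it holds in $V$, and $V\subset G$. This contradicts $F\cap V\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:BV}]
Let $x\in\Om$. Since $2C_SC_d\widetilde c_*<\theta_0$ by Lemma \ref{lem:constants}, the hypothesis and \eqref{eq:cap} give, for all small $r$, a set $U_r\subset B=B(x,r)$ with
\[
\mu(B\setminus U_r)\le\theta_0\mu(B)\qquad\text{and}\qquad\osc_{U_r}u^*\le4r\,\frac{\nu(MB)}{\mu(B)}.
\]
Taking for $c$ any value of $u^*$ on $U_r$, we see that $B$ is $(4\nu,\theta_0,M)$-good for $u$. By Theorem \ref{thm:criterion},
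\begin{equation}\label{eq:bound}
\|Du\|\le4C_0\nu.
\end{equation}
As $\nu(\Om)<\infty$, we conclude that $u\in\BV(\Om)$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{thm:Sob}]
Take $a$ to be Borel and extend it by zero to $X$. The proof of \eqref{eq:bound} used only that $u\in L^1_{\loc}(\Om)$ and that $\nu$ is a Radon measure, so $d\|Du\|\le4C_0a\,d\mu$. By \eqref{eq:Cheb}, Lemma \ref{lem:uniform} applies with $V=\Om$, $M=\lambda$ and $d\sigma=Ca\,d\mu$. It gives locally Lipschitz functions $u_r\to u$ in $L^1_{\loc}(\Om)$ such that, on each compact subset of $\Om$ and for small $r$,
\[
\Lip_{u_r}(y)\le g_r(y)\coloneqq C\fint_{B(y,6\lambda r)}a\,d\mu.
\]
Choose $r_j\to0$ with $u_{r_j}\to u$ a.e.\ in $\Om$.

Let $p<\infty$. Averaging over balls of a fixed radius is uniformly bounded on $L^p(X)$, by \eqref{eq:Fubini} and Jensen's inequality. Approximating $a$ by compactly supported continuous functions, we get $g_r\to g\coloneqq Ca$ in $L^p(X)$. By Fuglede's lemma \cite[Lemma 2.1]{BB}, after passing to a subsequence we have $\int_\zeta g_{r_j}\,ds\to\int_\zeta g\,ds$ for $p$-almost every curve $\zeta$. Thus, for $p$-almost every rectifiable curve $\zeta$ in $\Om$, with endpoints $y,z$,
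\begin{equation}\label{eq:curve}
\limsup_{j\to\infty}|u_{r_j}(y)-u_{r_j}(z)|\le\int_\zeta g\,ds.
\end{equation}
If $p=\infty$, then \eqref{eq:curve} holds for every such curve, with the constant function $g\coloneqq C\|a\|_{L^\infty}$.

Let $v\coloneqq\limsup_ju_{r_j}$ where this is finite, and $v\coloneqq0$ elsewhere. Then $v=u$ a.e. When the integral in \eqref{eq:curve} is finite, the upper limit is finite at both endpoints or at neither, and in both cases $|v(y)-v(z)|\le\int_\zeta g\,ds$. Hence $v\in N^{1,p}(\Om)$.
\end{proof}

\begin{remark}\label{rem:measure}
The implications $(2)\Rightarrow(1)$ did not use the class $\mathcal M$, and they used capacity only to bound $\mu(B\setminus U_r)$. Replace $\Theta(A,B)$ by $\mu(A\cap B)/\mu(B)$ in the definition \eqref{eq:Lip}, and replace the threshold $\widetilde c_*$ by any $\delta\in(0,\theta_0)$. Then both theorems remain true, with or without the requirement $\nu\in\mathcal M(\Om,C_*)$. The proof of $(2)\Rightarrow(1)$ is unchanged, and in $(1)\Rightarrow(2)$ the sets $U_r$ are supplied by \eqref{eq:Cheb}.
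\end{remark}

\subsection{Federer's characterization of sets of finite perimeter}

Theorem \ref{thm:criterion} also yields the hard half of Federer's characterization, with a positive density threshold, as known from \cite{L-New,EB}. Let $\mathcal H$ be the codimension one Hausdorff measure, defined by the gauge $\mu(B(x,r))/r$.

\begin{corollary}
Let $E\subset X$ be measurable, and let $S$ be the set of points of $\Om$ at which both $E$ and $X\setminus E$ have upper density at least $\theta_0/2$. Then $P(E,\Om)\le C\mathcal H(S)$.
\end{corollary}

\begin{proof}
Let $\mathcal H(S)<h<\infty$ and $\eps>0$. Cover $S$ by balls $B_i$ of radii $r_i\le\eps$ with $\sum_i\mu(B_i)/r_i\le h$. The function $\eta\coloneqq\sup_i(1-\dist(\cdot,B_i)/r_i)_+$ satisfies $\|D\eta\|(X)\le C_dh$ and $\|\eta\|_{L^1(X)}\le C_dh\eps$. Let $u\coloneqq\max\{\chi_E,\eta\}$. It is constant near each point of $S$. In a small ball centered at a point of $\Om\setminus S$, it agrees with one of the functions $1$ and $\eta$ outside a fraction $\theta_0/2$ of the ball. By \eqref{eq:Cheb} for $\eta$, Theorem \ref{thm:criterion} applies to $u$ with $\nu=2C_P\theta_0^{-1}\|D\eta\|$ and $M=\lambda$. Thus $\|Du\|(\Om)\le Ch$. Let $\eps\to0$ and use lower semicontinuity.
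\end{proof}

\section{Fine differentiability}\label{sec:fine}

A set $A$ is $1$-thin at $x$ if $\Theta(A,B(x,r))\to0$ as $r\to0$. A set $U$ is $1$-finely open if $X\setminus U$ is $1$-thin at each point of $U$. If $A$ is $1$-thin at $x\notin A$, then $X\setminus A$ is a $1$-fine neighborhood of $x$ \cite[Corollary 3.5]{L-Style}.

By Cheeger \cite{Che}, almost all of $X$ is covered by countably many charts $(Y,\xi)$. Here $Y$ is measurable, $\xi\colon X\to\R^N$ is Lipschitz, and every Lipschitz function $f$ has, at a.e.\ $x\in Y$, a unique differential $df(x)\in\R^N$ satisfying
\[
\lim_{y\to x}\frac{|f(y)-f(x)-df(x)\cdot(\xi(y)-\xi(x))|}{d(x,y)}=0.
\]
Taking the limit in the approximate sense, or in the $1$-fine topology, defines approximate and $1$-fine differentials. By \eqref{eq:cap}, a $1$-fine differential is also an approximate one, and the latter is unique a.e., see \cite{DCIKS}. The next result is \cite[Theorem 1.3]{LL}. We prove it by combining Lemma \ref{lem:weak} with the standard Lusin approximation by Lipschitz functions.

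\begin{theorem}
Suppose that $\mu$ is Ahlfors $Q$-regular with $Q\ge1$, that is, $\mu(B(x,r))$ is comparable to $r^Q$ for $0<r<2\diam X$. Let $u\in\BV(\Om)$ and let $(Y,\xi)$ be a chart. Then at a.e.\ point of $\Om\cap Y$ the function $u^*$ has a $1$-fine differential, equal to its approximate differential.
\end{theorem}

\begin{proof}
Constants may now depend on the Ahlfors regularity as well. After multiplying by a Lipschitz cutoff, we can assume that $u\in\BV(X)$. Let $Z_k$ be the set of Lebesgue points $x$ of $u$ such that $\|Du\|(B(x,r))\le k\mu(B(x,r))$ for all $r>0$. By the weak-type maximal inequality, these sets cover almost all of $X$. Fix $k$. Summing \eqref{eq:PI} over balls with dyadic radii shows that $u^*|_{Z_k}$ is Lipschitz. Extend it to a Lipschitz function $f$ on $X$, and put $v\coloneqq u-f$. Then $v^*=u^*-f$ vanishes on $Z_k$.

Let $Z$ consist of the points of $Z_k$ at which $Z_k$ has density one. It meets none of the sets $\Sigma_\gamma\{v>t\}$, so $\|Dv\|(Z)=0$ by \eqref{eq:coarea} and \eqref{eq:Ambrosio}, applied in bounded open sets. By differentiation of measures, $\|Dv\|(B(x,r))=o(r^Q)$ for a.e.\ $x\in Z$. Fix such a point $x\in Z\cap Y$ at which $df(x)$ exists. Since $u^*=f$ on $Z_k$, the vector $df(x)$ is the approximate differential of $u^*$ at $x$.

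Let $r_j\coloneqq2^{-j}$ and $B_j\coloneqq B(x,r_j)$, for large $j$. As $v$ vanishes on at least half of $2B_j$, we have $|v_{2B_j}|\le2\fint_{2B_j}|v-v_{2B_j}|\,d\mu=o(r_j)$ by \eqref{eq:PI}. Choose positive $\eps_j\to0$ with $|v_{2B_j}|\le\eps_jr_j$ and $\|Dv\|(2\lambda B_j)\le\eps_j^2r_j^Q$, and set
\[
A_j\coloneqq\{y\in B_j\setminus B_{j+1}\colon|v^*(y)|>2\eps_jr_j\},\qquad A\coloneqq\bigcup_jA_j.
\]
By Lemma \ref{lem:weak} with $t=\eps_jr_j$, the set $A_j$ is covered by balls whose radii satisfy $\sum_i\rho_i^{Q-1}\le C\eps_jr_j^{Q-1}$.

If $Q=1$, this forces $A_j=\emptyset$ for large $j$. If $Q>1$, summing a geometric series shows that $A\cap B(x,r)$ is covered by balls that meet it and satisfy $\sum_i\rho_i^{Q-1}=o(r^{Q-1})$. Their radii are then uniformly $o(r)$, so their doubles lie in $B(x,2r)$ for small $r$, and \eqref{eq:cap} gives $\Theta(A,B(x,r))\to0$. In both cases $X\setminus A$ is a $1$-fine neighborhood of $x$, and in it $v^*(y)=o(d(x,y))$ as $y\to x$. Since $v^*(x)=0$, the function $u^*=f+v^*$ has the $1$-fine differential $df(x)$ at $x$.
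\end{proof}

\end{document}
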